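\documentclass[11pt]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pay}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Post}{\mathrm{Post}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Optimal Auctions for Risk-loving Agents:\\ The Losers Pay First}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A seller who faces risk-loving buyers gains by randomizing their payments. Nikolova, Pountourakis and Yang found the optimal auction for identical buyers with exponential utility, under an assumption that forces the buyers to become risk-neutral as their number grows. We remove this assumption, the symmetry, and the exponential form.

Suppose the buyers have independent values with arbitrary finite distributions, arbitrary payment caps, and convex utilities with log-concave derivatives. We show that the optimal auction is \emph{loser-first}: a report is charged on winning only if it is always charged the cap on losing. The auction maximizes a virtual value obtained from the maximum of two revenue curves. When values are below the cap, we determine exactly the utility functions for which this format is always optimal, and exactly those for which a randomized take-it-or-leave-it price is always optimal for one buyer. Finally, we show that for unrestricted convex utilities neither format guarantees a constant fraction of the optimal revenue.
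\end{abstract}

\section{Introduction}

Myerson's auction \cite{myerson} is optimal when buyers judge a random outcome by its mean. A buyer with a convex utility function prefers a gamble to its mean, and the seller can charge her for this preference. If payments are unrestricted, the revenue is unbounded \cite{hinnosaar}. The question is therefore what the best auction looks like when no payment may exceed a cap $z$.

Nikolova, Pountourakis and Yang \cite{npy} studied this question for the utility $u(t)=\beta(e^{\alpha t}-1)$ and a cap above all values. For one buyer, they proved that a take-it-or-leave-it price randomized between $0$ and $z$ is optimal. For $n\ge2$ identical buyers, they proved the optimality of a \emph{loser-pay} auction, in which the winner is never charged. The second result needs their Assumption (A1): every value $v$, of probability $f(v)$, satisfies
\begin{equation}\label{eq:A1}
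e^{\alpha v}-1<(1-e^{-\alpha z})\,\frac{f(v)}{n-f(v)} .
\end{equation}
A large cap does not make this assumption mild. It forces $\alpha v<\ln\frac{n}{n-1}$ for every value, and it fails whenever the market is large or the grid of values is fine. They also showed that a randomized price can be suboptimal for quadratic utility, without determining the optimum in that case.

The assumption hides a real difficulty. A buyer who wins nine times out of ten can pay at most $z/10$ in expectation as a loser. If she is willing to pay more, the seller must either charge her as a winner or let her lose more often, and the second choice affects all other buyers. In this paper we resolve this trade-off.

\subsection{Our Results and Techniques}

We find the optimal auction for all \emph{tempered} utility functions (Definition~\ref{def:tempered}). This class contains every convex utility with a log-concave derivative. For smooth $u$, log-concavity says that the coefficient $u''/u'$ of absolute risk love does not grow with wealth, as is the case for exponential, quadratic and power utilities. The buyers may differ in their distributions, utilities and caps, and we assume no relation among these data.

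In the optimal auction each buyer has a threshold. Below it, she pays only when she loses. Above it, she pays the cap whenever she loses, and also with some probability when she wins. The item goes to a buyer with the highest virtual value, for a virtual value that involves one multiplier per buyer (two, if her value can exceed her cap).

The class cannot be enlarged: when values are below the cap, this format is optimal for all distributions \emph{if and only if} the utility is tempered. Outside the class, its revenue can be an arbitrarily small fraction of the optimum. For one tempered buyer we obtain the optimal menu in closed form. It has at most two options, and it beats the best randomized price by a factor of at most $5/4$, which is tight.

The proof has three steps. First, we replace every lottery by a loser-first lottery. This may tempt buyers to overbid, but never to underbid. Second, we show that constraints against underbidding suffice, which leaves a linear program over increments of the allocation. Third, an exchange argument turns an optimal solution of this program back into an auction, and duality gives the virtual values.

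\section{Related Work}

The closest work is \cite{npy}. The model, the use of the two extreme payments, and the idea of charging the losers all come from there. We know of no later work that weakens its assumptions. Optimal auctions for risk-averse buyers were studied by Matthews \cite{matthews} and Maskin and Riley \cite{maskinriley}, and outside expected utility by Gershkov et al.\ \cite{gmsz}. For general preferences, Alaei et al.\ \cite{alaei} compute optimal auctions by optimizing over interim allocations, and Feng, Hartline and Li \cite{fhl} give approximation guarantees. These general results do not describe the optimal auction for risk-loving buyers.

Revenue curves and ironing are due to Myerson \cite{myerson} and Bulow and Roberts \cite{bulow}. Modifying them by a Lagrange multiplier is familiar from auctions with budgets \cite{laffont,pai,devanur}. Our multiplier $\mu$ is of this kind. Our multiplier $\lambda$ prices a different scarce resource, the probability of losing.

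The sufficiency of downward incentive constraints goes back to Moore \cite{moore}; see Yoon \cite{yoon} and Berzack, Oshman and Talgam-Cohen \cite{berzack} for auctions with several buyers. The plan of first rebuilding lotteries so as to preserve downward constraints, and then showing that these suffice, follows Yang \cite{yang}. We need a version with non-quasilinear preferences and competing buyers, and we prove it using the resampling idea of Hartline and Lucier \cite{lucier}. Our monotone-ratio conditions resemble those of Haghpanah and Hartline \cite{haghpanah} for bundling, and our unbounded gap is in the spirit of Hart and Nisan \cite{hartnisan}.

\section{Problem Statement}

A seller offers one item to $n\ge1$ buyers with independent private values. Buyer $i$ has a finite set $\Pay_i$ of allowed payments, with least element $0$ and largest element $z_i>0$. Her utility $u_i:[-z_i,\infty)\to\R$ is convex and strictly increasing, with $u_i(0)=0$. We scale it so that $u_i(-z_i)=-1$. Her values $0=v_{i0}<v_{i1}<\dots<v_{iK_i}$ have probabilities $f_{i0}\ge0$ and $f_{ik}>0$ for $k\ge1$. We put $q_{ik}=\sum_{j\ge k}f_{ij}$ and $q_{i,K_i+1}=0$. We drop the index $i$ when discussing one buyer, and sums over types run over $k\ge 1$.

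\medskip\noindent\textbf{Notation.} For $v>0$ define
\[
A=u(v),\qquad B=u(v-z)+1,\qquad D=u(v)-u(v-z)=1+A-B,
\]
\[
\rho=\frac BA,\qquad \theta=\frac BD,\qquad \kappa=\frac{A-B}{D},\qquad \pi=\frac AD=\theta+\kappa .
\]
A subscript $k$ means evaluation at $v_k$. The functions $A$ and $B$ are positive and strictly increasing. By convexity $B\le A$, and $D\ge1$ and $\kappa=1-1/D$ are nondecreasing. Direct calculation gives
\begin{equation}\label{eq:id}
A-\theta=(1+A)\kappa,\qquad 1+\theta=\frac{1+A}{D},\qquad \frac1\theta=\frac1B+\frac1\rho-1 .
\end{equation}
For $s\in\Pay$, convexity also shows that
\[
\Delta_s(v)=A(v)-\frac sz D(v)-u(v-s)\ge0,\qquad c_s=-u(-s)-\frac sz\ge0 .
\]

\subsection{Direct Mechanisms and Bayesian Incentive Compatibility}

An \emph{outcome} for a buyer is a pair $(w,s)\in\{0,1\}\times\Pay$, where $w=1$ means that she wins and $s$ is her payment. It gives her utility $u(wv-s)$. For a lottery $L$ over outcomes, let $U(v,L)$ be her expected utility, $x(L)$ her probability of winning, and $z\,p(L)$ her expected payment.

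Averaging over the other buyers' values, a direct mechanism assigns a lottery $L_k$ to the report $v_k$. It is \emph{Bayesian incentive compatible} (BIC) if $U(v_k,L_k)\ge U(v_k,L_j)$ for all buyers and all $j,k$. It is \emph{individually rational} (IR) if $U(v_k,L_k)\ge0$ for all buyers and all $k$. We write $\OPT$ for the largest expected revenue of such a mechanism. A buyer with value $0$ pays nothing under IR and gains from no lottery. We may therefore take $L_0$ to be the outcome $(0,0)$, and IR becomes the constraint against reporting $v_0$.

Let $\X$ be the polytope of vectors $(x_{ik})_{i,\,k\ge1}$ of interim winning probabilities of allocation rules. We use three of its properties.
\begin{itemize}
\item[(F1)] Lowering a coordinate to any nonnegative number keeps us in $\X$. (Withhold the item at random.)
\item[(F2)] Replacing $x_{ij}$ and $x_{ik}$ by their $f$-weighted average keeps us in $\X$. (Resample these two reports from the prior conditioned on the pair.)
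\item[(F3)] Any lotteries $L_{ik}$ with $(x(L_{ik}))\in\X$ arise from a mechanism. (Draw each payment conditionally on the buyer's own report and allocation.)
\end{itemize}

\subsection{Loser-first Lotteries and Tempered Utilities}

\begin{definition}
For $x,p\in[0,1]$, the \emph{loser-first lottery} $[x,p]$ awards the item with probability $x$, charges $z$ with probability $p$ and $0$ otherwise, and does both with the least possible probability $(x+p-1)^+$. A \emph{loser-first auction} is a BIC and IR mechanism whose interim lotteries are all loser-first.
\end{definition}

Type $k$ values $[x,p]$ at
\begin{equation}\label{eq:W}
\begin{aligned}
W_k(x,p)&=xA_k-p-(A_k-B_k)(x+p-1)^+\\
&=\min\{\,xA_k-p,\ A_k-pD_k-(1-x)B_k\,\}.
\end{aligned}
\end{equation}
We use this formula on all of $\R^2$. The level curves of $W_k$ have slope $A_k$ below the line $x+p=1$ and slope $\theta_k$ above it.

\begin{definition}\label{def:tempered}
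The utility $u$ is \emph{tempered} on a set $V$ of positive values if, for every $s\in\Pay$,
\[
G_s(v)=\frac{u(v-s)+s/z}{A(v)}\ \text{ is nondecreasing}\quad\text{and}\quad H_s(v)=\frac{\Delta_s(v)}{B(v)}\ \text{ is nonincreasing}
\]
on $V$. A buyer is tempered if her utility is tempered on $\{v_1,\dots,v_K\}$.
\end{definition}

Since $G_z=\rho$, a tempered buyer has $\rho_k$ nondecreasing, and hence $\theta_k$ strictly increasing by \eqref{eq:id}. If $\Pay=\{0,z\}$, the monotonicity of $\rho$ is the whole condition.

\begin{lemma}\label{lem:logconcave}
If $u$ is differentiable on $(-z,\infty)$ and $u'$ is log-concave there, then $u$ is tempered on $(0,\infty)$ for every $\Pay$.
\end{lemma}

\subsection{Revenue Maximization as an Optimization Problem}

Call a sequence of points $o_k=(x_k,p_k)\in[0,1]^2$, $0\le k\le K$, a \emph{chain} if $o_0=(0,0)$, the $x_k$ are nondecreasing, and $W_k(o_k)=W_k(o_{k-1})$ for all $k\ge1$. In a chain the allocation determines the payments:
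\begin{equation}\label{eq:payment}
p_k=\min\Big\{x_kA_k-W_k(o_{k-1}),\ \frac{A_k-(1-x_k)B_k-W_k(o_{k-1})}{D_k}\Big\}.
\end{equation}
The step from $o_{k-1}$ to $o_k$ follows a level curve of $W_k$. Let $\ell_k$ be its horizontal length below the line $x+p=1$, and $h_k$ its horizontal length above that line. Then
\begin{equation}\label{eq:xp}
x_k=\sum_{j\le k}(\ell_j+h_j),\qquad p_k=\sum_{j\le k}(A_j\ell_j+\theta_jh_j).
\end{equation}
Taking \eqref{eq:xp} as the definition of $x$ and $p$, we consider the linear program
\begin{align}
\text{Maximize}\quad&\sum_i z_i\sum_k q_{ik}\,(A_{ik}\ell_{ik}+\theta_{ik}h_{ik})\label{eq:lp}\\
\text{Subject to}\quad&\sum_k(1+A_{ik})\,\ell_{ik}\le1&&\text{for all }i,\label{eq:lose}\\
&\sum_k(A_{ik}\ell_{ik}+\theta_{ik}h_{ik})\le1&&\text{for all }i,\label{eq:cap}\\
&\ell,h\ge0,\qquad (x_{ik})\in\X .\nonumber
\end{align}
Its objective equals $\sum_i z_i\sum_k f_{ik}p_{ik}$. Call a solution \emph{ordered} if, for every buyer, $h_j>0$ implies $\sum_{k\le j}(1+A_k)\ell_k=1$.

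\begin{theorem}\label{thm:lp}
If all buyers are tempered, then $\OPT$ is the value of program \eqref{eq:lp}. The program has an ordered optimal solution. The points \eqref{eq:xp} of any ordered feasible solution form chains and define a loser-first auction. These statements remain true if \eqref{eq:cap} is omitted for the buyers with $v_K\le z$.
\end{theorem}

Lemma~\ref{lem:logconcave} and Theorem~\ref{thm:lp} are proved in Appendix~\ref{app:lp}.

\subsection{Overview of Main Theorems and Results}

Our main result describes the optimal auction, and shows that the description holds in exactly the stated range.

\begin{theorem}[Summary of Theorems~\ref{thm:main} and~\ref{thm:converse}]\label{thm:summary}
For any number of tempered buyers, not necessarily identical, a loser-first auction that maximizes the virtual values of Definition~\ref{def:virtual} is optimal. Conversely, if $u$ is not tempered on a set $V\subset(0,z)$, then there is an instance with identical buyers of utility $u$ and values in $V$ in which no loser-first auction is optimal.
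\end{theorem}

Section~\ref{sec:single} treats one buyer and Section~\ref{sec:multi} treats several. Appendix~\ref{app:general} contains the converse, and shows that the loss for utilities that are not tempered is unbounded (Theorem~\ref{thm:gap}).

\section{Optimal Mechanism Design for a Single Buyer}\label{sec:single}

In this section $n=1$ and, as in \cite{npy}, $v_K<z$. Then $\pi_k=(1+(1-B_k)/A_k)^{-1}$ lies in $(0,1)$ and increases strictly with $k$. Since $\Delta_s\ge0$, every lottery satisfies $U(v,L)\le A-p(L)D$. Hence a lottery acceptable to type $k$ has $p(L)\le\pi_k$, and $[1,\pi_k]$ attains this bound. As shown in \cite{npy}, the best randomized take-it-or-leave-it price therefore earns
\[
\Post=z\max_k q_k\pi_k .
\]

\subsection{The Optimal Menu}

Put $\eta_j=A_j/(1+A_j)$. By \eqref{eq:id}, $\eta_j(1+\theta_j)=\pi_j$.

\begin{theorem}\label{thm:single}
For one tempered buyer,
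\[
\OPT=z\max_{j\le k}\ \eta_j\,(q_j+q_k\theta_k).
\]
For a maximizing pair, it is optimal to offer the two lotteries $[1-\eta_j,\eta_j]$ and $[1,\eta_j(1+\theta_k)]$. Moreover $\OPT\le\frac54\Post$, and the constant $\frac54$ cannot be lowered, even when $u'$ is log-concave.
\end{theorem}

The first option is a gamble in which the buyer either gets the item for free or pays $z$ for nothing. The second is a randomized price. When $j=k$, the second option alone suffices.

\begin{proof}
By Theorem~\ref{thm:lp}, we maximize \eqref{eq:lp} subject to \eqref{eq:lose} and $\sum_k(\ell_k+h_k)\le1$. Take an ordered optimal solution. The last constraint is tight, since otherwise we could raise $h_K$. Also $\sum_k\ell_k<1$ by \eqref{eq:lose}, so $h\ne0$, and therefore \eqref{eq:lose} is tight.

Thus the numbers $a_j=(1+A_j)\ell_j$ sum to one, and $\sum_mh_m=1-\sum_j\ell_j=\sum_ja_j\eta_j$. Let $k$ maximize $q_k\theta_k$ among the indices with $h_k>0$. The objective is at most $z\sum_ja_j\eta_j(q_j+q_k\theta_k)$, and $a_j>0$ implies $j\le k$ because the solution is ordered. This proves the upper bound. The ordered solution $\ell_j=1-\eta_j$, $h_k=\eta_j$ attains it and gives the stated menu.

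Next let $r=\Post/z$ and $j\le k$. We have
\[
\eta_jq_j\le \frac{r}{1+\theta_j},\qquad q_k\theta_k\le r\Big(1-\frac{\kappa_k}{\pi_k}\Big)\le r(1-\kappa_j).
\]
Since $\eta_j=(\theta_j+\kappa_j)/(1+\theta_j)$, it follows that
\[
\eta_j(q_j+q_k\theta_k)\le r\,\frac{1+(\theta_j+\kappa_j)(1-\kappa_j)}{1+\theta_j}\le r\big(1+\kappa_j(1-\kappa_j)\big)\le\frac54\,r .
\]
For tightness take $z=1$, $u'(t)$ proportional to $\min\{1,e^{N(t+1/2)}\}$, and two equally likely values $1/2$ and $1-1/N$. As $N\to\infty$, $u(t)\to\max\{2t,-1\}$. Hence $\eta_1,\pi_1,\theta_2\to1/2$ and $\pi_2\to1$. So $\Post\to1/2$, while the pair $(1,2)$ earns $5/8$ in the limit.\qed
\end{proof}

For $u(t)=(t+1)^2-1$, $z=1$ and values uniform on $\{0,0.1,\dots,0.9\}$, the maximum is at $v_j=0.4$ and $v_k=0.6$. So the menu used as a counterexample in \cite{npy} is in fact optimal.

\subsection{Optimality of a Take-it-or-leave-it Randomized Price}

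The next theorem applies to every convex utility, tempered or not. Its proof is in Appendix~\ref{app:single}.

\begin{theorem}\label{thm:posted}
Let $V\subset(0,z)$ be finite. Then $\OPT=\Post$ for every distribution with support in $V\cup\{0\}$ if and only if $\rho$ and all the functions $\Delta_s/A$, $s\in\Pay$, are nonincreasing on $V$.
\end{theorem}

For exponential utility, $\rho=e^{-\alpha z}$ is constant and $\Delta_s/A$ is a nonnegative multiple of $1/(1-e^{-\alpha v})$. This recovers the single-buyer theorem of \cite{npy}. It also explains why exponential utility is special: temperedness asks that $\rho$ not decrease, while optimality of a single price asks that it not increase.

\section{Optimal Mechanism Design with Multiple Buyers}\label{sec:multi}

We now allow any number of buyers, and no longer require the values to be below the caps.

\subsection{An Example}

\begin{example}\label{ex:two}
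Two buyers have utility $u(t)=\frac87(2^t-1)$, cap $z=3$, and values uniform on $\{1,2\}$. Then $(A_1,A_2)=(\frac87,\frac{24}7)$ and $(\theta_1,\theta_2)=(\frac1{14},\frac3{28})$. The formulas of \cite{npy} would exclude value $1$ and charge a loser of value $2$ with ``probability'' $72/7$.

Instead, always sell the item. Break ties between equal bids by a fair coin, and let a bid of $2$ beat a bid of $1$ with probability $17/30$. Every loser pays $3$. A winner who bid $1$ pays nothing, and a winner who bid $2$ pays $3$ with probability $31/224$. The interim lotteries form the chain $o_1=(\frac7{15},\frac8{15})$, $o_2=(\frac8{15},\frac{227}{420})$, and the revenue is $451/140$. We show below that this is optimal.
\end{example}

Thus, when \eqref{eq:A1} fails, the allocation has to change as well as the payments.

\subsection{The Loser-first Auction}

\begin{definition}[Virtual values]\label{def:virtual}
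Given multipliers $\lambda,\mu\ge0$ for a buyer, let
\[
R_k=z\max\big\{(q_k-\mu)A_k-\lambda(1+A_k),\ (q_k-\mu)\theta_k\big\}.
\]
Let $\bar R$ be the least concave function on $[0,q_1]$ with $\bar R(0)\ge0$ and $\bar R(q_k)\ge R_k$ for all $k\ge1$. The buyer's virtual values are $\phi_0=0$ and
\[
\phi_k=\frac{\bar R(q_k)-\bar R(q_{k+1})}{f_k}\qquad(k\ge1).
\]
\end{definition}

The two terms in $R_k$ measure the revenue from an increment of allocation at type $k$, below and above the line $x+p=1$ respectively. Given multipliers for all buyers, consider the following auction.
\begin{enumerate}
\item If the largest reported virtual value is positive, a buyer who has it wins. A buyer with a negative virtual value never wins. Ties, including ties with $0$, are settled by a randomized rule that may depend on the reports.
\item For each buyer, let $x_k$ be the resulting interim winning probabilities, and compute $p_k$ from \eqref{eq:payment}.
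\item A loser who reported $v_k$ pays $z$ with probability $\min\{1,p_k/(1-x_k)\}$. A winner who reported $v_k$ pays $z$ with probability $(x_k+p_k-1)^+/x_k$. All other payments are $0$.
\end{enumerate}
In a chain $x_k+p_k$ is nondecreasing, so the reports that are charged on winning are those above a threshold.

\subsection{Duality Theory for Optimal Mechanism Design}

With $k_i$ denoting the random type of buyer $i$, define
\[
\Psi(\lambda,\mu)=\sum_iz_i(\lambda_i+\mu_i)+\E\Big[\max\big\{0,\phi_{1k_1},\dots,\phi_{nk_n}\big\}\Big].
\]

\begin{theorem}\label{thm:main}
If all buyers are tempered, then
\[
\OPT=\min_{\lambda,\mu\ge0}\Psi(\lambda,\mu).
\]
For every minimizer, there is a tie-breaking rule under which the auction above is feasible, BIC, IR and optimal. There is a minimizer in which $\mu_i=0$ for every buyer with $v_{iK_i}\le z_i$, and in which identical buyers have equal multipliers.
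\end{theorem}

\begin{proof}
Let $Q$ be the polytope of pairs $\ell,h\ge0$ with $(x_{ik})\in\X$. Attach the multipliers $z_i\lambda_i$ and $z_i\mu_i$ to \eqref{eq:lose} and \eqref{eq:cap}, and put $C=\sum_iz_i(\lambda_i+\mu_i)$. The coefficients of $\ell_{ik}$ and $h_{ik}$ in the Lagrangian $\mathcal L$ are the two quantities whose maximum is $R_{ik}$. So on $Q$,
\begin{equation}\label{eq:dual}
\begin{aligned}
\mathcal L&\le C+\sum_{i,k}R_{ik}(x_{ik}-x_{i,k-1})
\le C+\sum_{i,k}\bar R_i(q_{ik})(x_{ik}-x_{i,k-1})\\
&=C+\sum_{i,k}f_{ik}\phi_{ik}x_{ik}\le\Psi(\lambda,\mu).
\end{aligned}
\end{equation}
The equality is summation by parts, using $\bar R_i(0)=0$. The last inequality holds because at most one buyer wins.

Some point of $Q$ makes all of these inequalities tight. Give the item to a uniformly random buyer of largest virtual value, provided that this value is positive. Then $x_{ik}$ is a nondecreasing function of $\phi_{ik}$, and $\phi_{ik}$ is nondecreasing in $k\ge1$ by concavity. If $\bar R_i(q_{ik})>R_{ik}$, then $k\ge2$ and $\bar R_i$ is affine on $[q_{i,k+1},q_{i,k-1}]$. In that case $\phi_{ik}=\phi_{i,k-1}$, so $x_{ik}=x_{i,k-1}$. Finally, assign each increment $x_{ik}-x_{i,k-1}$ to whichever of $\ell_{ik},h_{ik}$ has the larger coefficient.

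Hence $\Psi=\max_Q\mathcal L$. By linear programming duality and Theorem~\ref{thm:lp}, the minimum of $\Psi$ is attained and equals $\OPT$.

Fix a minimizer and an ordered optimal solution of \eqref{eq:lp}. This solution is feasible, so $\OPT\le\mathcal L\le\Psi=\OPT$ at it. The last inequality of \eqref{eq:dual} is therefore tight. Consequently, an allocation rule that realizes its probabilities $x_{ik}$ obeys Step~1 at every profile of positive probability. This rule supplies the tie-breaking. By Theorem~\ref{thm:lp}, the points $(x_k,p_k)$ form chains and define an optimal loser-first auction, whose payments are those of Steps~2 and~3.

Omitting \eqref{eq:cap} for the buyers with $v_K\le z$ gives a minimizer with $\mu_i=0$ for them. The function $\Psi$ is a maximum of affine functions, hence convex. It is invariant under permutations of identical buyers, so we may average the minimizer over these permutations.\qed
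\end{proof}

In Example~\ref{ex:two}, take $\lambda=29/60$ and $\mu=0$ for both buyers. Then $R_1=9/28$ and $R_2=9/56$, so both virtual values equal $9/28$. We get $\Psi=29/10+9/28=451/140$, which proves that the auction described there is optimal.

For $\lambda=\mu=0$ we have $R_k=zq_kA_k$. With exponential utility, this is the curve behind the multi-buyer virtual values of \cite{npy}. Their theorem thus corresponds to the case in which both multipliers vanish, and Assumption (A1) is a sufficient condition for that case.

\section{Conclusion}

We have determined the optimal auction for all tempered risk-loving buyers, with no assumption of symmetry and no bound on the strength of their risk love. It would be natural to hope for the same description for every convex utility. Theorems~\ref{thm:converse} and~\ref{thm:gap} show that this is false, even approximately. We do not have an explicit optimal auction for utilities that are not tempered, apart from the single-buyer case in Theorem~\ref{thm:posted}. Like \cite{npy}, we have considered only distributions with finite support.

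\begin{thebibliography}{99}

\bibitem{alaei} S.~Alaei, H.~Fu, N.~Haghpanah, J.~Hartline, and A.~Malekian. Bayesian optimal auctions via multi- to single-agent reduction. In \emph{EC}, 2012. arXiv:1203.5099.

\bibitem{berzack} B.~Berzack, R.~Oshman, and I.~Talgam-Cohen. Optimal auction design for constrained buyers. arXiv:2606.30776, 2026.

\bibitem{bulow} J.~Bulow and J.~Roberts. The simple economics of optimal auctions. \emph{Journal of Political Economy}, 97(5), 1989.

\bibitem{devanur} N.~R. Devanur and S.~M. Weinberg. The optimal mechanism for selling to a budget constrained buyer: The general case. In \emph{EC}, 2017.

\bibitem{fhl} Y.~Feng, J.~D. Hartline, and Y.~Li. Selling to non-linear agents: A demand-based auction. arXiv:2003.00545.

\bibitem{gmsz} A.~Gershkov, B.~Moldovanu, P.~Strack, and M.~Zhang. Optimal auctions: Non-expected utility and constant risk aversion. \emph{Review of Economic Studies}, 89(5):2630--2662, 2022.

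\bibitem{haghpanah} N.~Haghpanah and J.~Hartline. When is pure bundling optimal? \emph{Review of Economic Studies}, 88(3), 2021.

\bibitem{hartnisan} S.~Hart and N.~Nisan. Selling multiple correlated goods: Revenue maximization and menu-size complexity. \emph{Journal of Economic Theory}, 183, 2019.

\bibitem{lucier} J.~D. Hartline and B.~Lucier. Non-optimal mechanism design. \emph{American Economic Review}, 105(10), 2015.

\bibitem{hinnosaar} T.~Hinnosaar. On the impossibility of protecting risk-takers. \emph{The Economic Journal}, 2017. doi:10.1111/ecoj.12446.

\bibitem{laffont} J.-J. Laffont and J.~Robert. Optimal auction with financially constrained buyers. \emph{Economics Letters}, 52(2), 1996.

\bibitem{maskinriley} E.~Maskin and J.~Riley. Optimal auctions with risk averse buyers. \emph{Econometrica}, 52(6):1473--1518, 1984.

\bibitem{matthews} S.~A. Matthews. Selling to risk averse buyers with unobservable tastes. \emph{Journal of Economic Theory}, 30(2):370--400, 1983.

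\bibitem{moore} J.~Moore. Global incentive constraints in auction design. \emph{Econometrica}, 52(6), 1984.

\bibitem{myerson} R.~B. Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 6(1):58--73, 1981.

\bibitem{npy} E.~Nikolova, E.~Pountourakis, and G.~Yang. Optimal mechanism design with risk-loving agents. In \emph{WINE}, LNCS 11316, pages 375--392, 2018. arXiv:1810.02758.

\bibitem{pai} M.~M. Pai and R.~Vohra. Optimal auctions with financially constrained buyers. \emph{Journal of Economic Theory}, 150, 2014.

\bibitem{yang} F.~Yang. Costly multidimensional screening. arXiv:2109.00487, 2021.

\bibitem{yoon} K.~Yoon. On the sufficiency of unidirectional incentive compatibility in auctions. arXiv:2606.03051, 2026.

\end{thebibliography}

\appendix

\section{Missing Proofs from the Problem Statement}\label{app:lp}

\subsection{Proof of Lemma~\ref{lem:logconcave}}

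By log-concavity, $u'(t-d)/u'(t)$ is nondecreasing in $t$ for every $d\ge0$. We have
\[
G_s(v)=\frac{\int_0^vu'(t-s)\,dt}{\int_0^vu'(t)\,dt}-\frac{c_s}{A(v)} .
\]
The first term is the average of a nondecreasing function over $[0,v]$, with weights $u'(t)$ that do not depend on $v$. It is therefore nondecreasing in $v$. So is $-c_s/A$. Hence $G_s$ is nondecreasing. In particular $\rho$ is nondecreasing and $\theta$ is increasing.

Clearly $H_0=H_z=0$. For $0<s<z$, put $\gamma(v)=(u(v)-u(v-s))/D(v)$. Then
\[
H_s=\frac{\gamma-s/z}{\theta},\qquad \frac1{\gamma(v)}-1=\frac{\int_s^zu'(v-b)\,db}{\int_0^su'(v-a)\,da}.
\]
For $a\le b<z$ and $v<\tilde v$, log-concavity gives $u'(v-b)\,u'(\tilde v-a)\le u'(\tilde v-b)\,u'(v-a)$. Integrating over $a\in(0,s)$ and $b\in(s,z)$ shows that $1/\gamma$ is nondecreasing. So the numerator of $H_s$ is nonnegative and nonincreasing, while its denominator is increasing.\qed

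\subsection{Replacement and Single Crossing}

In this subsection the buyer is tempered, and all types have index at least $1$.

\begin{lemma}[Replacement]\label{lem:replace}
Let $L$ be a lottery with $U(v_k,L)\ge0$, and put $p=p(L)$. There is $x'\in[0,x(L)]$ such that $W_k(x',p)=U(v_k,L)$ and $W_m(x',p)\le U(v_m,L)$ for all $m>k$.
\end{lemma}

\begin{proof}
Put $x=x(L)$ and
\[
\sigma_m=\frac{xA_m-p-U(v_m,L)}{A_m},\qquad \tau_m=\frac{A_m-pD_m-(1-x)B_m-U(v_m,L)}{B_m}.
\]
We claim that both sequences are nonnegative and nonincreasing. They are affine in $L$, so it is enough to check single outcomes. For the outcome $(1,s)$,
\[
\sigma=1-G_s=\frac{\Delta_s+(s/z)(D-1)}{A},\qquad \tau=H_s .
\]
For the outcome $(0,s)$,
\[
\sigma=\frac{c_s}{A},\qquad \tau=\Big(1-\frac sz\Big)\Big(\frac1\rho-1\Big)+\frac{c_s}{B}.
\]
In both cases the claim follows from Definition~\ref{def:tempered}.

Let $d=\min\{\sigma_k,\tau_k\}$ and $x'=x-d$. By \eqref{eq:W},
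\[
W_m(x',p)=U(v_m,L)+\min\{A_m(\sigma_m-d),\ B_m(\tau_m-d)\}.
\]
The minimum is $0$ for $m=k$ and at most $0$ for $m>k$. Finally, $x'A_k\ge W_k(x',p)\ge0$.\qed
\end{proof}

\begin{lemma}[Single crossing]\label{lem:cross}
Let $j<k$, and let $o=(x,p)$ and $o'=(x',p')$ be points of $\R^2$ with $x\le x'$.
\begin{itemize}
\item[(a)] If $W_j(o')\ge W_j(o)$, then $W_k(o')\ge W_k(o)$.
\item[(b)] If $W_k(o')\le W_k(o)$, then $W_j(o')\le W_j(o)$.
\end{itemize}
Consequently, in a chain, $W_k(o_k)\ge W_k(o_j)$ for all $k\ge1$ and $j\ge0$.
\end{lemma}

\begin{proof}
Follow the level curve of $W_j$ from $o$ to the right, until it reaches a point $(x',\hat p)$. Along the way $W_k$ changes at rate $A_k-A_j>0$ below the line $x+p=1$, and at rate $D_k(\theta_k-\theta_j)>0$ above it. Both $W_j$ and $W_k$ are strictly decreasing in $p$. So the hypothesis of (a) gives $p'\le\hat p$, and $W_k(o')\ge W_k(x',\hat p)\ge W_k(o)$.

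For (b), follow the level curve of $W_k$ instead. Now $W_j$ decreases along the curve, and the hypothesis gives $p'\ge\hat p$.

In a chain, (a) gives $W_k(o_j)\ge W_k(o_{j-1})$ for $j\le k$, and (b) gives the reverse inequality for $j>k$.\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lp}}

\paragraph{Step 1: downward constraints suffice.}
Let $\mathcal F$ be the set of families $o_{ik}=(x_{ik},p_{ik})\in[0,1]^2$ such that $o_{i0}=(0,0)$, $(x_{ik})\in\X$, and for every buyer
\begin{equation}\label{eq:down}
W_k(o_k)\ge W_k(o_j)\qquad(0\le j<k).
\end{equation}
Apply Lemma~\ref{lem:replace} to each interim lottery of an optimal mechanism. By (F1), the result is a member of $\mathcal F$ with revenue $\OPT$.

The set $\mathcal F$ is compact. Among its members of largest revenue, choose one that minimizes $S=\sum_{i,k}f_{ik}x_{ik}^2$. We show by induction on $k$ that each buyer's points form a chain. Suppose that $o_0,\dots,o_{k-1}$ do. By Lemma~\ref{lem:cross}(a),
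\begin{equation}\label{eq:best}
W_m(o_{k-1})\ge W_m(o_j)\qquad\text{for all } m\ge \max\{1,k-1\}\text{ and }0\le j\le k-1 .
\end{equation}

Suppose that $x_k<x_{k-1}$, so that $k\ge2$. Type $k$ weakly prefers $o_k$ to $o_{k-1}$ by \eqref{eq:down}. By Lemma~\ref{lem:cross}(b), so does type $k-1$. Let $L$ be the mixture of the lotteries $o_{k-1}$ and $o_k$ with weights proportional to $f_{k-1}$ and $f_k$. Then
\[
U(v_m,L)\ge W_m(o_{k-1})\quad(m=k-1,k),\qquad U(v_m,L)\le W_m(o_m)\quad(m>k).
\]
Give each of the types $k-1$ and $k$ her own replacement of $L$ from Lemma~\ref{lem:replace}. Their constraints toward the types $j<k-1$ hold by \eqref{eq:best}. The constraint of type $k$ toward $k-1$, and those of higher types, hold because a replacement is worth no more than $L$ to any higher type. The allocation stays in $\X$ by (F2) and (F1), and the revenue is unchanged. But $S$ strictly decreases, a contradiction. So $x_k\ge x_{k-1}$.

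Suppose now that $W_k(o_k)>W_k(o_{k-1})$. By \eqref{eq:best}, all constraints of type $k$ are slack, and in particular $x_k>0$. Lowering $x_k$ slightly preserves these constraints and makes $o_k$ less attractive to the other types. This again decreases $S$. Hence $W_k(o_k)=W_k(o_{k-1})$, which completes the induction.

Decompose each chain as in \eqref{eq:xp}. Along the chain, $x+p$ increases from $0$, at rate $1+A_k$ on the piece $\ell_k$. All these pieces lie in the region $x+p\le1$, which gives \eqref{eq:lose}. The inequality $p_K\le1$ is \eqref{eq:cap}. So the value of program \eqref{eq:lp} is at least $\OPT$.

\paragraph{Step 2: some optimal solution is ordered.}
Among the optimal solutions, choose one that maximizes
\[
T=\sum_{i,k}(K_i+1-k)(1+A_{ik})\,\ell_{ik}.
\]
Suppose that some buyer has $h_j>0$ and $\sum_{k\le j}(1+A_k)\ell_k<1$. Let $\eps>0$ be small.

If \eqref{eq:lose} is slack, add $\eps\theta_j$ to $\ell_j$ and subtract $\eps A_j$ from $h_j$. No payment changes. No winning probability increases, because $\theta_j\le A_j$.

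If \eqref{eq:lose} is tight, then $\ell_k>0$ for some $k>j$. Put $\xi=(\kappa_k-\kappa_j)/(\theta_k-\theta_j)\ge0$, and add
\[
\eps\Big(\frac1{1+A_j},\ -\frac1{1+A_j}-\xi,\ -\frac1{1+A_k},\ \frac1{1+A_k}+\xi\Big)
\]
to $(\ell_j,h_j,\ell_k,h_k)$. The left side of \eqref{eq:lose} does not change. The increments of $x$ at $j$ and $k$ change by $-\eps\xi$ and $+\eps\xi$. By \eqref{eq:id}, the increments of $p$ at $j$ and $k$ change by $+\eps\delta$ and $-\eps\delta$, where
\[
\delta=\kappa_j-\xi\theta_j=\kappa_k-\xi\theta_k=\frac{\kappa_j\theta_k-\kappa_k\theta_j}{\theta_k-\theta_j}.
\]
We have $\delta\ge0$ because $\kappa/\theta=1/\rho-1$ is nonincreasing. So the types $j,\dots,k-1$ win no more often and pay no less, and all other types, including $K$, are unaffected.

In both cases the new solution is feasible by (F1), is optimal, and has a larger $T$. This contradiction shows that the chosen solution is ordered.

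\paragraph{Step 3: ordered solutions are auctions.}
Take an ordered feasible solution. Starting at the origin, for $k=1,\dots,K$, move right by $\ell_k$ with slope $A_k$ and then by $h_k$ with slope $\theta_k$.

If $h_k>0$, that piece starts where $x+p\ge\sum_{j\le k}(1+A_j)\ell_j=1$. If $\ell_k>0$, then $h_j=0$ for all $j<k$, so that piece ends where $x+p=\sum_{j\le k}(1+A_j)\ell_j\le1$. Hence the $k$-th step follows a level curve of $W_k$, and the points \eqref{eq:xp} form a chain. By Lemma~\ref{lem:cross} and (F3), the chains define a loser-first auction whose revenue is the objective value. Together with Steps 1 and 2, this proves the first three assertions.

Finally, suppose that \eqref{eq:cap} is omitted for buyers with $v_K\le z$. Step 2 still applies. For such a buyer, the path of Step 3 satisfies $W_K(o_K)\ge0$ by Lemma~\ref{lem:cross}(a). By \eqref{eq:W}, this gives $p_K\le\pi_K\le1$. So every ordered solution satisfies the omitted constraints.\qed

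\section{Missing Proofs from Optimal Mechanism Design for a Single Buyer}\label{app:single}

Here $u$ is any convex utility and all values are below $z$. For a lottery $L$, define $y_L(v)$ by
\[
U(v,L)=D(v)\big(y_L(v)\pi(v)-p(L)\big).
\]
The function $y_L$ is affine in $L$, and on single outcomes
\begin{equation}\label{eq:y}
y_{(1,s)}=1-\frac{\Delta_s}{A},\qquad y_{(0,s)}=\frac sz(1-\rho)-\frac{c_s}{A}.
\end{equation}
In particular $y_L\le1$, and $y_{(1,0)}=y_{(1,z)}=1$.

\begin{lemma}\label{lem:two}
Let a single buyer have two values $0<v_1<v_2<z$, with $q_1=1$. For an outcome $\omega$, put $e_k=\pi_k(1-y_\omega(v_k))$. If $q_2e_2>e_1$, then $\OPT>z\pi_1$.
\end{lemma}

\begin{proof}
Let $p_1=\pi_1-\eps e_1$ and $p_2=p_1+\eps e_2$. Let $L$ put weight $\eps$ on $\omega$ and the rest on $(1,0)$ and $(1,z)$, split so that $p(L)=p_1$. This is possible for small $\eps>0$, since $0<\pi_1<1$. Give $L$ to type 1 and $[1,p_2]$ to type 2.

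We have $U(v_k,L)=D_k(\pi_k-\eps e_k-p_1)$. For $k=1$ this is $0$. For $k=2$ it equals $W_2(1,p_2)$, and it is nonnegative because $U(v,L)$ is nondecreasing in $v$. Since $e_2>e_1$, we have $p_2>\pi_1$, so type 1 does not want $[1,p_2]$. The mechanism is thus BIC and IR, and it earns $z(\pi_1+\eps(q_2e_2-e_1))$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:posted}]
Suppose that the condition holds. By \eqref{eq:y}, every $y_L$ is nondecreasing on $V$. Take a BIC and IR mechanism, and put $y_k=y_{L_k}(v_k)$, $p_k=p(L_k)$ and $b_k=y_k\pi_k-p_k$. By IR, $b_k\ge0$ and hence $y_k\in[0,1]$. For $1\le j<k$, BIC gives
\[
b_k\ge y_{L_j}(v_k)\pi_k-p_j\ge b_j+y_j(\pi_k-\pi_j).
\]
Let $\hat y_k=\max_{1\le j\le k}y_j$ and $\hat y_0=0$. Applying the last inequality to an index $j<k$ with $y_j=\hat y_{k-1}$, we obtain by induction
\[
b_k\ge\sum_{1\le j<k}\hat y_j(\pi_{j+1}-\pi_j).
\]
Hence $p_k\le\hat y_k\pi_k-b_k\le\sum_{j\le k}(\hat y_j-\hat y_{j-1})\pi_j$. The revenue is therefore at most
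\[
z\sum_j(\hat y_j-\hat y_{j-1})\,q_j\pi_j\le\Post .
\]

Suppose that the condition fails. By \eqref{eq:y}, there are $v_1<v_2$ in $V$ and an outcome $\omega$, either $(0,z)$ or some $(1,s)$, with $y_\omega(v_1)>y_\omega(v_2)$. Take the distribution on these two values with $q_2=\pi_1/\pi_2$. Then $\Post=z\pi_1$ and $q_2e_2=\pi_1(1-y_\omega(v_2))>e_1$. Lemma~\ref{lem:two} gives $\OPT>\Post$.\qed
\end{proof}

\section{Sub-optimality for General Utility Functions}\label{app:general}

\subsection{Temperedness is Necessary}

\begin{theorem}\label{thm:converse}
If $u$ is not tempered on $V\subset(0,z)$, then there are $n\ge1$ and a distribution on two values of $V$ such that, for $n$ identical buyers, no loser-first auction is optimal.
\end{theorem}

\begin{proof}
\emph{Case 1: $G_s(v_1)>G_s(v_2)$ for some $s\in\Pay$ and $v_1<v_2$ in $V$.}
Let the value be $v_2$ with probability $q=A_1/A_2$, and $v_1$ otherwise. Choose $n$ so large that
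\[
n\ge\frac{1+A_2}{q}\qquad\text{and}\qquad A_2(1-q)^n\le\frac{(A_2-A_1)(1-q)}{1+A_1}.
\]
Put $M=A_2(1-(1-q)^n)$.

We first show that every loser-first auction, symmetric or not, earns at most $zM$. By IR and \eqref{eq:W}, $p_{ik}\le A_kx_{ik}$. Since at most one buyer wins, the revenue is at most
\[
z\Big(A_2-(A_2-A_1)(1-q)\sum_ix_{i1}\Big).
\]
This is at most $zM$ if some $x_{i1}$ exceeds $1/(1+A_1)$. Otherwise $x_{i1}+p_{i1}\le1$ for all $i$. BIC for the high type then gives $p_{i2}-p_{i1}\le A_2(x_{i2}-x_{i1})$. So buyer $i$ pays at most $z(p_{i1}+A_1(x_{i2}-x_{i1}))\le zA_1x_{i2}$ in expectation. Finally,
\[
A_1\sum_ix_{i2}=A_2\sum_iq\,x_{i2}\le M,
\]
because $\sum_iq\,x_{i2}$ is the probability that a high type wins.

We now beat $zM$. Let $L$ put a small weight $\eps$ on $(1,s)$. Add a weight of order $\eps$ on $(0,z)$ or on $(1,0)$ so that $U(v_1,L)=0$, and put the rest on $(0,0)$. Write $p_1=p(L)$ and $g_k=(U(v_k,L)+p_1)/A_k$. The three outcomes $(0,z)$, $(1,0)$ and $(0,0)$ contribute equally to $g_1$ and $g_2$. Therefore
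\[
g_1-g_2=\eps\big(G_s(v_1)-G_s(v_2)\big)>0 .
\]
Give $L$ to every low type. Give $[\bar x,p_2]$ to every high type, where
\[
\bar x=\frac{1-(1-q)^n}{nq},\qquad p_2=\bar xA_2-U(v_2,L).
\]
This is feasible for small $\eps$: award the item to a random high type if there is one, and serve the low types when there is none.

We have $U(v_2,L)\ge0$, and so $\bar x+p_2\le\bar x(1+A_2)\le1$. Hence a high type is indifferent between the two lotteries and has nonnegative utility. For small $\eps$ we also have $p_2\ge\bar xA_1$, so a low type does not gain by overbidding. The revenue is
\[
zn\big(p_1+q(p_2-p_1)\big)=znA_1(g_1+\bar x-g_2)>znA_1\bar x=zM .
\]

\emph{Case 2: every $G_s$ is nondecreasing on $V$, but $H_s(v_1)<H_s(v_2)$ for some $s\in\Pay$ and $v_1<v_2$ in $V$.}
Take $n=1$ and the distribution on these two values with $q_2=\theta_1/\theta_2<1$. Since $\rho$ is nondecreasing, the buyer is tempered for the payment set $\{0,z\}$. By Theorem~\ref{thm:single}, a loser-first auction earns at most
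\[
z\max\{\pi_1,\ \eta_1(1+q_2\theta_2),\ q_2\pi_2\}=z\pi_1 .
\]
Here we used $\eta_1(1+\theta_1)=\pi_1$ and $q_2\pi_2=\theta_1/\rho_2\le\theta_1/\rho_1=\pi_1$. For $\omega=(1,s)$ we have $e_k=\theta_kH_s(v_k)$, so $q_2e_2=\theta_1H_s(v_2)>e_1$. Lemma~\ref{lem:two} gives $\OPT>z\pi_1$.\qed
\end{proof}

\subsection{The Loss is Unbounded}

\begin{theorem}\label{thm:gap}
For one buyer with any convex utility and $K$ positive values below $z$, a menu with $m$ nontrivial options earns at most $m\cdot\Post$. In particular $\OPT\le K\cdot\Post$. For every $K$ and $\eps>0$, there is such an instance in which $\OPT\ge(K-\eps)\Post$, while every mechanism with payments in $\{0,z\}$ earns at most $\Post$.
\end{theorem}

Thus no loser-first auction, and no menu of bounded size, guarantees a constant fraction of $\OPT$ for all convex utilities.

\begin{proof}
If $k$ is the lowest type that chooses an option $L$, then $p(L)\le\pi_k$, and $L$ is chosen with probability at most $q_k$. Each option therefore earns at most $\Post$, which proves the upper bounds.

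For the example, let $z=1$, $N\ge5$ and $A_0=0$, and for $1\le k\le K$ put
\[
A_k=N^{k-K-1},\qquad s_k=A_1(N+1)^{-k},\qquad v_k=A_1-s_k,\qquad q_k=N^{1-k}.
\]
With $v_0=0$, we have $v_k-v_{k-1}=Ns_k$. Let $\Pay=\{0,s_1,\dots,s_K,1\}$. Let $u(t)=t$ on $[-1,0]$, let $u$ interpolate the points $(v_k,A_k)$ linearly, and extend it with its last slope. The slopes increase, so $u$ is convex.

Here $\rho(v)=v/u(v)$ is nonincreasing. By Theorem~\ref{thm:posted} for the payment set $\{0,1\}$, mechanisms with these two payments earn at most $\Post$. Moreover $\Post\le\max_kq_kA_k=A_1$.

Let $L_k$ be the outcome $(0,1)$ with probability $r_k=(1-3/N)A_k$, and the outcome $(1,s_k)$ otherwise. We have $u(v_k-s_k)=A_k-(A_k-A_{k-1})/N\ge(1-1/N)A_k$ and $r_k\le1/N$. Hence
\[
U(v_k,L_k)\ge(1-1/N)^2A_k-r_k\ge A_k/N .
\]
For $j<k$ we have $v_k-s_j<A_1-s_j=v_j$, so $U(v_k,L_j)\le A_j\le A_k/N$. For $j>k$ we have $U(v_k,L_j)\le A_k-r_j\le0$. The mechanism is therefore BIC and IR. Since $f_k\ge(1-1/N)q_k$, its revenue is at least
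\[
\sum_kf_kr_k\ge K(1-1/N)(1-3/N)A_1 .
\]
Taking $N$ large completes the proof.\qed
\end{proof}

\end{document}
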